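\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\gh}{\mathscr{H}}
\newcommand{\gr}{\mathscr{R}}
\newcommand{\gl}{\mathscr{L}}
\newcommand{\gj}{\mathscr{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Finite derivation type and finitely many ideals]{On finite derivation type for monoids with finitely many left and right ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the monoids with finitely many left and right ideals that have finite derivation type. Besides the maximal subgroups, the criterion involves the actions of pairs of maximal subgroups on complexes of factorisations. We use it to strengthen a counterexample of Gray, Malheiro and Pride. For every infinite group $G$ we give a monoid with seven $\gh$-classes, each Sch\"utzenberger group trivial or isomorphic to $G$, that does not have finite derivation type. For every $n\geq 2$ we give a monoid of linear growth, with finitely many left and right ideals and cyclic Sch\"utzenberger groups, that has finite derivation type and is of type bi-$\FP_{n+1}$ but not bi-$\FP_{n+2}$, and so has no finite complete rewriting system. We also determine which non-regular monoids with three $\gh$-classes have finite derivation type.
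\end{abstract}

\maketitle

\section{Introduction}

A finite complete rewriting system for a monoid solves its word problem, but many finitely presented monoids with solvable word problem have no such system. The usual way to prove this of a given monoid is to show that it fails a finiteness condition which such a system would force. One such condition is Squier's homotopical property of \emph{finite derivation type} (FDT) \cite{Squier}. Others are the homological properties bi-$\FP_n$ \cite{KO,Kob05}. Definitions are recalled in Section~\ref{sec_prelims}.

A monoid with finitely many left and right ideals is assembled from finitely many groups, its Sch\"utzenberger groups, and one may ask how far these groups control its finiteness properties. Ru\v{s}kuc \cite{Ruskuc00} proved that such a monoid is finitely presented if and only if its Sch\"utzenberger groups are. For regular monoids, Gray and Malheiro proved the corresponding statement for FDT \cite{GM}, and showed that finite complete rewriting systems pass from the maximal subgroups to the monoid \cite{GM2}. Without regularity, FDT still passes from the monoid to its Sch\"utzenberger groups \cite[Corollary~1]{GMP2}. The converse fails: Gray, Malheiro and Pride \cite{GMP} found a monoid without FDT whose three Sch\"utzenberger groups are the free group of rank two, $\Z^2$ and the trivial group.

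This leaves several questions. What must be added to FDT of the groups to obtain FDT of the monoid? The argument of \cite{GMP} rests on an infinitely generated subgroup of a free group, so does the difficulty disappear when the groups are, say, abelian? And if the monoid does have FDT, does it then inherit a finite complete rewriting system from its groups? In this article we answer all three.

Let $e,f$ be idempotents of a monoid $M$, and write $R_e$, $L_e$, $H_e$ for the Green's classes of $e$. The group $H_e\times H_f$ acts on
\[
E_{e,f}=eMf\setminus(R_e\cup L_f)
\]
by $(g,k)m=gmk^{-1}$, and the stabiliser of $m$ is
\[
P_{e,f}(m)=\{(g,k)\in H_e\times H_f : gm=mk\}.
\]
This stabiliser acts on a $2$-complex $\Delta_{e,f}(m)$ whose vertices are the factorisations $m=xy$ with $x\in eM\setminus R_e$ and $y\in Mf\setminus L_f$. Edges join $(x,sy)$ to $(xs,y)$, and the $2$-cells record the multiplication of $M$. Throughout, a simply connected complex is non-empty and connected. Our first main result is the following.

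\begin{thm}\label{thm_criterion}
Let $M$ be a finitely presented monoid with finitely many left and right ideals. Then $M$ has finite derivation type if and only if the following hold for all idempotents $e,f\in M$.
\begin{enumerate}[{\normalfont (a)}]
\item The group $H_e$ has finite derivation type.
\item The complex $\Delta_{e,f}(m)$ is simply connected for all $m\in E_{e,f}$ outside finitely many $(H_e\times H_f)$-orbits.
\item For every $m\in E_{e,f}$, the complex $\Delta_{e,f}(m)$ can be made simply connected by attaching finitely many free $P_{e,f}(m)$-orbits of cells.
\end{enumerate}
\end{thm}

If all the Sch\"utzenberger groups have FDT, then $M$ is finitely presented and (a) holds, so (b) and (c) are exactly what is missing. The monoid of \cite{GMP} satisfies (b) and violates (c). Condition (b) is a different obstruction, and it leads to much smaller examples.

For $n\geq1$ let $T_n$ be the semigroup with the $2n+4$ elements
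\[
d_0,\ d_0',\ d_1,\ \ldots,\ d_{n-1},\ d_n,\ d_n',\quad h_1,\ldots,h_n,\quad z,
\]
multiplied as follows. The set $D_0=\{d_0,d_0'\}$ is a left zero semigroup, $D_n=\{d_n,d_n'\}$ is a right zero semigroup, and $D_i=\{d_i\}$ is a trivial semigroup for $0<i<n$. We have $dh_i=h_i=h_id'$ for $d\in D_{i-1}$ and $d'\in D_i$. All other products equal $z$.

\begin{thm}\label{thm_examples}
Let $G$ be an infinite group with a finite complete rewriting system, and let $M_n$ be the monoid obtained by adjoining an identity to $T_n\times G$.
\begin{enumerate}[{\normalfont (i)}]
\item The monoid $M_n$ has exactly $2n+5$ $\gh$-classes. Its group of units is trivial and all its other Sch\"utzenberger groups are isomorphic to $G$.
\item The monoid $M_n$ has finite derivation type if and only if $n\geq2$.
\item The monoid $M_n$ is of type bi-$\FP_{n+1}$ but not of type bi-$\FP_{n+2}$. In particular it has no finite complete rewriting system.
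\end{enumerate}
\end{thm}

We add some comments on these results.

\smallskip
\noindent$\bullet$ For $G=\Z$ the monoids $M_n$ have linear growth and all their Sch\"utzenberger groups are cyclic. Moreover $M_1$ fails to have FDT for \emph{every} infinite group $G$. This is best possible, since a monoid with finitely many $\gh$-classes and finite Sch\"utzenberger groups is finite.

\smallskip
\noindent$\bullet$ Monoids with FDT and no finite complete rewriting system are well known: finitely presented groups of type $\FP_3$ but not $\FP_4$ are examples \cite{Bieri,CO}. The point of Theorem~\ref{thm_examples} is that the failure can be postponed to an arbitrary dimension while every group involved is cyclic. We do not obtain a characterisation of the existence of a finite complete rewriting system.

\smallskip
\noindent$\bullet$ Condition (c) is a relative finite presentability condition on $P_{e,f}(m)$ (Lemma~\ref{lem_borel}). For non-regular monoids with three $\gh$-classes it reduces to finite presentability of a single fibre product (Theorem~\ref{thm_three}), and the non-FDT theorem of \cite{GMP} is a special case.

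\smallskip
\noindent$\bullet$ Our complexes are pieces of two-sided bar constructions; see \cite{GS} for the topological approach to two-sided finiteness properties of monoids. Graphs of factorisations were used by Ara\'ujo and Ru\v{s}kuc \cite{AR}, whose criterion for a finite semigroup to preserve finite presentability in direct products is that certain graphs be connected. Condition (b) is an analogue one dimension higher. Lemma~\ref{lem_RS} uses the Reidemeister--Schreier rewriting of \cite{Ruskuc99,GM}.

\smallskip
Section~\ref{sec_prelims} contains the definitions and two lemmas on complexes. Theorems~\ref{thm_criterion} and~\ref{thm_examples} are proved in Sections~\ref{sec_criterion} and~\ref{sec_examples}, and Section~\ref{sec_applications} treats monoids with three $\gh$-classes.

\section{Preliminaries}\label{sec_prelims}

\subsection*{Derivation graphs and finiteness conditions}

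Let $\lb A\mid\Rel\rb$ be a presentation of a monoid $M$, with relations $r=(r_{+1},r_{-1})$. We write $\bar w$ for the element represented by a word $w$, and for each $s\in M$ we fix a word $\hat s$ representing it. The \emph{derivation graph} $\Gamma$ has vertex set $A^*$ and edges $\bbe=(u,r,\epsilon,v)$ from $\iota\bbe=ur_\epsilon v$ to $\tau\bbe=ur_{-\epsilon}v$, where $\epsilon=\pm1$; changing the sign of $\epsilon$ inverts the edge. Paths are composed from left to right, and $A^*$ acts on them on both sides. All vertices of a path $\alpha$ represent one element, denoted $\bar\alpha$. Similarly we write $\bar r$ for the element represented by $r_{\pm1}$.

A \emph{homotopy relation} is an equivalence relation on parallel paths that is compatible with composition and with the two-sided action, cancels $\alpha\circ\alpha^{-1}$, and satisfies the \emph{interchange law}
\[
(\alpha\cdot\iota\beta)\circ(\tau\alpha\cdot\beta)\sim(\iota\alpha\cdot\beta)\circ(\alpha\cdot\tau\beta).
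\]
The least one is $\sim_0$. For a set $C$ of closed paths, $\sim_C$ is the least one in which the members of $C$ are \emph{trivial}, that is, equivalent to empty paths. If all closed paths are trivial in $\sim_C$, then $C$ is a \emph{homotopy base}. A finitely presented monoid has FDT if one, equivalently every, finite presentation has a finite homotopy base \cite{Squier}. Using semigroup presentations instead gives the same notion \cite[Lemma~1]{GM}.

A \emph{conjugate} of a closed path $\alpha$ is a path $\gamma\circ\alpha\circ\gamma^{-1}$. We use two facts repeatedly.
\begin{enumerate}[(F1)]
\item The set $C$ is a homotopy base if and only if every closed path is $\sim_0$-equivalent to a product of conjugates of paths $u\cdot\alpha^{\pm1}\cdot v$ with $\alpha\in C$ \cite[Lemma~2.1]{Kob00}.
\item If $\alpha$ is closed, $\bar u=\bar u'$ and $\bar v=\bar v'$, then $u\cdot\alpha\cdot v$ is $\sim_0$-equivalent to a conjugate of $u'\cdot\alpha\cdot v'$. This follows from the interchange law.
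\end{enumerate}

The monoid $M$ is of type \emph{bi-$\FP_n$} if $\Z M$ has a projective resolution as a $\Z M$-bimodule that is finitely generated in degrees at most $n$. A monoid with a finite complete rewriting system has FDT \cite{Squier} and is of type bi-$\FP_n$ for all $n$ \cite{Kob05}. A group with such a system is of type $\FP_\infty$ \cite{Anick}.

\subsection*{Green's relations}

For the following standard facts see \cite{CP}. A monoid $M$ has finitely many left and right ideals if and only if it has finitely many $\gh$-classes. Such a monoid has finitely many idempotents and a completely simple minimal ideal. If $e$ is an idempotent, every element of $eM\setminus R_e$ or of $Me\setminus L_e$ is strictly $\gj$-below $e$. If a $\gj$-class $J$ contains no idempotent, then $J^2\cap J=\varnothing$. The group $H_e$ acts freely on $R_e$ from the left and on $L_e$ from the right, and the orbits are the $\gh$-classes. The \emph{Sch\"utzenberger group} of an $\gh$-class $H$ is the group of permutations of $H$ induced by right multiplications that preserve $H$. Using left multiplications gives an isomorphic group.

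\subsection*{Complexes of factorisations}

Let $X$ be a right $M$-set and $X'$ a left $M$-set. The $2$-complex $\B(X,M,X')$ has vertex set $X\times X'$. For $x\in X$, $y\in X'$ and $s,t\in M$ it has an edge $(x,s,y)$ from $(x,sy)$ to $(xs,y)$, and a $2$-cell imposing the homotopy
\begin{equation}\label{eq_bar}
(x,s,ty)\circ(xs,t,y)\simeq(x,st,y).
\end{equation}
In particular the loops $(x,1,y)$ are null-homotopic. When $X$ and $X'$ are a right and a left ideal of $M$, possibly empty, the product $xy$ is constant on components. We write $\B(X,M,X')(m)$ for the part with product $m$. We define
\[
\Delta_{e,f}=\B(eM\setminus R_e,\;M,\;Mf\setminus L_f).
\]
Its products lie in $E_{e,f}$, and $\Delta_{e,f}(m)$ is the complex in Theorem~\ref{thm_criterion}. The group $H_e\times H_f$ acts on it by $(g,k)(x,y)=(gx,yk^{-1})$.

\begin{lem}\label{lem_cone}
Let $X$ be a right ideal, $X'$ a left ideal and $m\in X\cap X'$. Suppose that $u\in X$ satisfies $um=m$, and $ux=x$ for every vertex $(x,y)$ of $\B(X,M,X')(m)$. Then this complex is simply connected. The dual statement also holds.
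\end{lem}

\begin{proof}
The edge $(u,x,y)$ joins $(u,m)$ to $(x,y)$, and for every edge $(x,s,y)$ we have $(u,x,sy)\circ(x,s,y)\simeq(u,xs,y)$.
\end{proof}

Let a group $P$ act on a $2$-complex $\Delta$. We call $\Delta$ \emph{finitely completable} if it can be made simply connected by attaching finitely many free $P$-orbits of cells of dimension at most $2$. This is the property in (c). Choose one component $\Delta_i$ from each orbit of components, and a vertex $v_i$ in it. Let $\Pi_i$ be the group of pairs $(p,[\gamma])$, where $p\in P$ and $\gamma$ is a path from $v_i$ to $pv_i$, with product $(p,[\gamma])(p',[\gamma'])=(pp',[\gamma\circ p\gamma'])$. It is an extension of the stabiliser of $\Delta_i$ by $\pi_1(\Delta_i)$. The next lemma is a form of the standard theory of groups acting on simply connected complexes; compare \cite{Brown}.

\begin{lem}\label{lem_borel}
The complex $\Delta$ is finitely completable if and only if there are finitely many $\Delta_i$, say $\Delta_1,\ldots,\Delta_l$, and the maps $\Pi_i\to P$ extend to an epimorphism $F*\Pi_1*\cdots*\Pi_l\to P$, with $F$ free of finite rank, whose kernel is the normal closure of a finite set. In particular:
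\begin{enumerate}[{\normalfont (i)}]
\item the empty complex is finitely completable if and only if $P$ is finitely presented;
\item $\Delta$ is finitely completable if $l$ is finite, $P$ is finitely presented and every $\Pi_i$ is finitely generated;
\item $\Delta$ is finitely completable if $l$ is finite, $\Delta_1$ is $P$-invariant and simply connected, and $\Pi_2,\ldots,\Pi_l$ are finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
The $\Pi_i$ are the fundamental groups of the components of the Borel construction $\Delta_P=(\Delta\times EP)/P$. A $P$-complex is simply connected if and only if its Borel construction is connected and the natural map from its fundamental group to $P$ is an isomorphism. Attaching a free orbit of cells to $\Delta$ attaches, up to homotopy, a single cell to $\Delta_P$.

Thus a finite completion gives the required epimorphism by van Kampen's theorem, except that the maps $\Pi_i\to P$ may be altered by conjugation. This is corrected by adding generators to $F$ that map to the conjugating elements, with one relation each. Conversely, attach a free orbit of vertices $Po$, and orbits of edges from $o$ to each $v_i$ and from $o$ to $po$ for each image $p$ of a basis element of $F$. The normal generators of the kernel lift to closed paths, along whose orbits we attach $2$-cells.

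Parts (i) and (ii) are immediate. In (iii) we have $\Pi_1\cong P$, and one relation for each generator of $\Pi_2,\ldots,\Pi_l$ suffices.
\end{proof}

\section{Proof of Theorem~\ref{thm_criterion}}\label{sec_criterion}

In this section $M$ has finitely many $\gh$-classes, $\lb A\mid\Rel\rb$ is a finite presentation of $M$, and $\Gamma$ is its derivation graph.

\subsection*{Outline of the proof}

We first deal with closed paths that can be absorbed into the $\gr$-class or $\gl$-class of an idempotent (Lemma~\ref{lem_RS}). Next, for fixed idempotents $e,f$, we enlarge $\Delta_{e,f}$ by finitely many free orbits of cells to a complex $Y$, and define maps $\Theta$ and $\Psi$ between paths in $\Gamma$ and paths in $Y$ (Lemmas~\ref{lem_theta} and~\ref{lem_psi}). The map $\Theta$ turns a finite homotopy base into a finite completion, which proves necessity. The map $\Psi$ turns a finite completion into a finite set of closed paths that trivialises every $\hat e\cdot\alpha\cdot\hat f$, modulo paths multiplied by $\gj$-lower pairs (Proposition~\ref{prop_local}). An argument in the style of Nakayama's lemma shows that these finite sets together form a homotopy base.

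\subsection*{Closed paths absorbed by an $\gr$-class}

\begin{lem}\label{lem_RS}
Let $e$ be an idempotent such that $H_e$ has FDT. There is a finite set $C$ of closed paths such that $\hat e\cdot\alpha$ is trivial in $\sim_C$ for every closed path $\alpha$ with $e\bar\alpha\in R_e$. The dual statement holds for $\alpha\cdot\hat e$ when $\bar\alpha e\in L_e$.
\end{lem}

\begin{proof}
Take a finite semigroup presentation $\lb B\mid Q\rb$ of $H_e$ with derivation graph $\Gamma'$ and finite homotopy base $C'$. Let $\psi\colon B^*\to A^*$ be a homomorphism sending each letter to a word for the same element. Choosing a path in $\Gamma$ for each relation in $Q$ extends $\psi$ to paths, compatibly with the two-sided action and with $\sim_0$.

Let $O\ni e$ be a set of representatives of the $\gh$-classes in $R_e$. If $q\in O$, $a\in A$ and $q\bar a\in R_e$, then $q\bar a=hq'$ for unique $h\in H_e$ and $q'\in O$. Put $q*a=q'$, and choose a word $b(q,a)\in B^+$ for $h$ and a path $\sigma(q,a)$ from $\hat qa$ to $\psi(b(q,a))\widehat{q'}$. Extend these to all words $w$ with $q\bar w\in R_e$ by
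\begin{gather*}
q*(uv)=(q*u)*v,\qquad b(q,uv)=b(q,u)\,b(q*u,v),\\
\sigma(q,uv)=(\sigma(q,u)\cdot v)\circ\bigl(\psi(b(q,u))\cdot\sigma(q*u,v)\bigr),
\end{gather*}
with $q*w=q$ and $b(q,w)$, $\sigma(q,w)$ empty when $w$ is empty.

Let $c\in B$, $q\in O$ and $r\in\Rel$ with $q\bar r\in R_e$. Then $q*r_{+1}=q*r_{-1}$; call this element $q'$. The non-empty words $c\,b(q,r_{\pm1})$ are equal in $H_e$, so they are joined by a path $\rho$ in $\Gamma'$. Let $C$ consist of $\psi(C')$ and the finitely many closed paths that express
\[
(\psi(c)\hat q,r,+1,1)\circ(\psi(c)\cdot\sigma(q,r_{-1}))\sim(\psi(c)\cdot\sigma(q,r_{+1}))\circ(\psi(\rho)\cdot\widehat{q'}).
\]

Fix $b_0\in B^+$ representing $e$. Consider an edge $\bbe=(u,r,+1,v)$ with $e\bar u\bar r\bar v\in R_e$, and put $q''=e*\iota\bbe$. Move $\bbe$ past the rewriting of $u$ and $v$ by the interchange law, and apply the last display with $q=e*u$ and $c$ the last letter of $b_0b(e,u)$. This gives
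\[
(\psi(b_0)\hat e\cdot\bbe)\circ(\psi(b_0)\cdot\sigma(e,\tau\bbe))\sim_C(\psi(b_0)\cdot\sigma(e,\iota\bbe))\circ(\psi(\rho')\cdot\widehat{q''})
\]
for some path $\rho'$ in $\Gamma'$ from $b_0b(e,\iota\bbe)$ to $b_0b(e,\tau\bbe)$. Applying this along $\alpha$, we find that $\psi(b_0)\hat e\cdot\alpha$ is $\sim_C$-equivalent to a conjugate of $\psi(\beta)\cdot\widehat{q''}$ with $\beta$ closed in $\Gamma'$. It is therefore trivial, and (F2) completes the proof.
\end{proof}

\subsection*{The complex $Y$}

Fix idempotents $e,f$, and write $E=E_{e,f}$, $\Delta=\Delta_{e,f}$ and $W=H_e\times H_f$. Let $\Gamma_E$ be the union of the components of $\Gamma$ that represent elements of $E$. Conditions (b) and (c) for this pair are together equivalent to the following.
\begin{itemize}
\item[$(*)$] One can attach finitely many free $W$-orbits of cells to $\Delta$, and extend the product map $\Delta\to E$ equivariantly, so that every fibre is simply connected.
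\end{itemize}
Indeed, a free $W$-orbit of cells lies over a single orbit $Wm$, and amounts to a free $P_{e,f}(m)$-orbit of cells over $m$.

Call a pair $(x,y)\in eM\times Mf$ with $xy\in E$
\begin{itemize}
\item \emph{left} if $x\in R_e$ and $y\notin L_f$, and \emph{right} if $x\notin R_e$ and $y\in L_f$;
\item \emph{proper} if $x\notin R_e$ and $y\notin L_f$, and \emph{split} if $x\in R_e$ and $y\in L_f$.
\end{itemize}
Proper and split pairs are called \emph{inner}. The proper pairs are the vertices of $\Delta$. A triple $(x,w,y)\in eM\times A^*\times Mf$ is \emph{spanning} if $(x,\bar wy)$ is left and $(x\bar w,y)$ is right. In that case $x\in R_e$ and $y\in L_f$. So for each word $w$, the spanning triples $(x,w,y)$ form finitely many free $W$-orbits. We identify each vertex $w$ of $\Gamma_E$ with the spanning triple $(e,w,f)$.

A \emph{cut} of a spanning triple $(x,w,y)$ is a factorisation $w=uv$ in $A^*$. It determines the pair $(x\bar u,\bar vy)$, and we give the cut the type of this pair. As the cut moves to the right, the first coordinate can leave $R_e$ but cannot return, and the second can enter $L_f$ but cannot leave. Hence the cuts consist of a run of left cuts, then a possibly empty run of inner cuts, which are all proper or all split, and then a run of right cuts.

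Let $Y_0$ be the disjoint union of the following three complexes.
\begin{enumerate}[(1)]
\item The complex $\Delta$.
\item The complex whose vertices are the split pairs. It has an edge $(x,a,y)$ from $(x,\bar ay)$ to $(x\bar a,y)$ whenever $a\in A$ and both pairs are split. Whenever $r\in\Rel$ and both $(x,\bar ry)$ and $(x\bar r,y)$ are split, it has a $2$-cell between the two paths spelling $r_{+1}$ and $r_{-1}$.
\item One isolated vertex for each spanning triple $(x,a,y)$ with $a\in A$.
\end{enumerate}
A spanning triple has a \emph{trace} in $Y_0$. If it has inner cuts, the trace is the path through their pairs, with edges labelled by the intervening letters. Otherwise exactly one letter lies between a left cut and a right cut, and the trace is the corresponding vertex of type (3). Write $\theta(x,w,y)$ for the first vertex of the trace. For an inner cut $c$, write $t(w,c)$ for the part of the trace that ends at $c$, suppressing $x$ and $y$.

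Form $Y$ from $Y_0$ by adding an edge $[x,r,y]$ from $\theta(x,r_{+1},y)$ to $\theta(x,r_{-1},y)$ whenever $r\in\Rel$ and these triples are spanning. Then $Y$ is a $W$-complex with an equivariant product map to $E$, whose fibres we denote by $Y(m)$. The cells of $Y$ outside $\Delta$ form finitely many free orbits.

\subsection*{Mapping $\Gamma_E$ to $Y$}

Let $\bbe=(u,r,+1,v)$ be an edge with $(x,\iota\bbe,y)$ spanning. Let $c_1$ and $c_2$ be the cuts just before and just after the relation. Each determines the same pair in $\iota\bbe$ as in $\tau\bbe$. Define a path from $\theta(x,\iota\bbe,y)$ to $\theta(x,\tau\bbe,y)$ by
\[
\Theta(x,\bbe,y)=
\begin{cases}
[x\bar u,r,\bar vy] & \text{if $c_1$ is left and $c_2$ is right,}\\
t(\iota\bbe,c_2)\circ t(\tau\bbe,c_2)^{-1} & \text{if $c_1$ is left and $c_2$ is inner,}\\
\text{the empty path} & \text{otherwise.}
\end{cases}
\]
In the last case either $c_2$ is left or $c_1$ is not left. The first vertex of the trace is then read off entirely after, or entirely before, the relation, so it is the same for both words. Extend $\Theta$ to inverse edges and to paths, and put $\Theta(\alpha)=\Theta(e,\alpha,f)$ for $\alpha$ in $\Gamma_E$. Directly from the definition,
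\begin{equation}\label{eq_equiv}
\Theta(gx,\alpha,yk^{-1})=(g,k)\Theta(x,\alpha,y),\qquad \Theta(u\cdot\alpha\cdot v)=\Theta(e\bar u,\alpha,\bar vf),
\end{equation}
whenever the right-hand sides are defined.

Call a closed path in $\Gamma_E$ \emph{negligible} if it has the form $u\cdot\alpha\cdot v$, with $\alpha$ closed and $(e\bar u,\iota\alpha,\bar vf)$ not spanning. Let $\approx$ be the least equivalence relation on paths in $\Gamma_E$ that contains $\sim_0$, is compatible with composition, and makes negligible paths trivial.

\begin{lem}\label{lem_theta}
Let $uv$ be a vertex of $\Gamma_E$ and let $c$ be the cut between $u$ and $v$. Let $\alpha$ be a path from $u$ to $u'$, and $\beta$ a path from $v$ to $v'$.
\begin{enumerate}[{\normalfont (i)}]
\item If $c$ is left then $\Theta(\alpha\cdot v)$ is empty. If $c$ is right then $\Theta(u\cdot\beta)$ is empty.
\item If $c$ is inner then
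\[
\Theta(\alpha\cdot v)\simeq t(uv,c)\circ t(u'v,c)^{-1},\qquad \Theta(u\cdot\beta)\simeq t(uv,c)\circ t(uv',c)^{-1}.
\]
\item The map $\Theta$ sends $\approx$-equivalent paths to homotopic paths.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii) we may assume that $\alpha$ and $\beta$ are single edges. Part (i) is the third case of the definition. So is the second formula of (ii), in which the two paths $t$ coincide.

For the first formula of (ii), let $c_1,c_2$ be the cuts around the relation $r$ in $\alpha$. Neither is right. If $c_2$ is left, the traces coincide and $\Theta$ is empty. If $c_1$ is left and $c_2$ is inner, the traces agree from $c_2$ onwards, and the formula is the definition. If $c_1$ is inner, $\Theta$ is empty and the traces differ only in that one spells $r_{+1}$ where the other spells $r_{-1}$. These subpaths are homotopic, by \eqref{eq_bar} in the proper case and by a $2$-cell of type (2) in the split case.

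For (iii), consider the two sides of the interchange law for $\alpha$ and $\beta$. By (i), (ii) and \eqref{eq_equiv}, both are sent to $\Theta(e\bar u,\beta,f)$ if $c$ is left, to $\Theta(e,\alpha,\bar vf)$ if $c$ is right, and to paths homotopic to $t(uv,c)\circ t(u'v',c)^{-1}$ if $c$ is inner. Finally, in a negligible path $u\cdot\alpha\cdot v$, either the cut before $\alpha$ is not left or the cut after $\alpha$ is not right. In both cases (i) or (ii) shows that its image is null-homotopic.
\end{proof}

\subsection*{Mapping $Y$ to $\Gamma_E$}

\begin{lem}\label{lem_psi}
There is a product-preserving map $\Psi$ from vertices and paths of $Y$ to vertices and paths of $\Gamma_E$, which respects composition and sends homotopic paths to $\approx$-equivalent paths, such that:
\begin{enumerate}[{\normalfont (i)}]
\item for every closed path $\alpha$ in $\Gamma_E$, the path $\hat e\cdot\alpha\cdot\hat f$ is $\approx$-equivalent to a conjugate of $\Psi\Theta(\alpha)$;
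\item every vertex $p$ of $Y$ is joined by a path to $\theta(\Psi p)$, and every closed path $\lambda$ in $Y$ is homotopic to a conjugate of $\Theta\Psi(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be a vertex of $Y$. If $p=(x,y)$ is an inner pair, a \emph{$p$-word} is a word with a marked factorisation $uv$, where $\bar u=x$ and $\bar v=y$. If $p=(x,a,y)$ is of type (3), it is a word with a marked factorisation $uav$, where $\bar u=x$ and $\bar v=y$. Any two $p$-words are joined by a path that rewrites $u$ and $v$ separately. We call such a path \emph{$p$-canonical}. It is unique up to $\approx$, by the interchange law and because a closed path that rewrites only $u$, or only $v$, is negligible. Let $\Psi p$ be the $p$-word $\hat x\hat y$ or $\hat xa\hat y$.

Suppose that $p=(x,sy)$ and $q=(xs,y)$ are inner, and let $u,w,v$ represent $x,s,y$. Then $uwv$ is both a $p$-word and a $q$-word. Let $\pi(x,s,y)$ be the $p$-canonical path from $\Psi p$ to $uwv$, followed by the $q$-canonical path to $\Psi q$. Up to $\approx$ this does not depend on $u,w,v$, since a path rewriting them separately is both $p$-canonical and $q$-canonical. Using the single word $\hat x\hat s\widehat{s'}\hat y$ we obtain
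\[
\pi(x,s,s'y)\circ\pi(xs,s',y)\approx\pi(x,ss',y).
\]
Also $\pi(x,1,y)$ is trivial. Let $\Psi$ send an edge $(x,s,y)$ of $Y_0$ to $\pi(x,s,y)$, reading $\bar a$ for a letter $a$. Then $\Psi$ respects all the $2$-cells of $Y$.

For an edge $[x,r,y]$ from $p$ to $q$, choose words $u,v$ for $x,y$. Then $ur_{+1}v$ is a $p$-word and $ur_{-1}v$ is a $q$-word, marked at the start of their traces. Let $\Psi[x,r,y]$ be the edge $(u,r,+1,v)$, preceded by the canonical path from $\Psi p$ and followed by the canonical path to $\Psi q$. By the interchange law this too is independent of $u$ and $v$ up to $\approx$.

(i) For a vertex $w$ of $\Gamma_E$, the word $\hat ew\hat f$ is a $p$-word for each vertex $p$ of the trace of $w$. Let $\eta_w$ be the canonical path from $\hat ew\hat f$ to $\Psi\theta(w)$. If $c$ is an inner cut of $w$ with pair $p$, then by the definition of $\pi$ the path $\eta_w\circ\Psi(t(w,c))$ is $\approx$-equivalent to the $p$-canonical path from $\hat ew\hat f$ to $\Psi p$. It suffices to show that for every positive edge $\bbe$,
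\[
(\hat e\cdot\bbe\cdot\hat f)\circ\eta_{\tau\bbe}\approx\eta_{\iota\bbe}\circ\Psi\Theta(\bbe).
\]
We follow the three cases in the definition of $\Theta$. In the first, this is the definition of $\Psi[x,r,y]$. In the second, it holds because $\hat e\cdot\bbe\cdot\hat f$ is canonical for the pair at $c_2$. In the third, it holds because $\hat e\cdot\bbe\cdot\hat f$ is $\theta(\iota\bbe)$-canonical.

(ii) For a $p$-word $w$ let $\zeta_w$ be the part of its trace from $\theta(w)$ to the marked vertex $p$. Write $\zeta_p$ for $\zeta_{\Psi p}$; this path proves the first assertion. By Lemma~\ref{lem_theta}, $\Theta$ sends a canonical path from $w$ to $w'$ to a path homotopic to $\zeta_w\circ\zeta_{w'}^{-1}$. It follows that
\[
\Theta\Psi(\varepsilon)\simeq\zeta_p\circ\varepsilon\circ\zeta_q^{-1}
\]
for every edge $\varepsilon$ of $Y$ from $p$ to $q$. Indeed, if $\varepsilon=(x,s,y)$, then the part of the trace of $uwv$ spelling $w$ is homotopic to $\varepsilon$. If $\varepsilon=[x,r,y]$, then $\Theta(u,r,+1,v)=\varepsilon$, and the paths $\zeta$ of the two words $ur_{\pm1}v$ are empty. The second assertion follows.
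\end{proof}

By Lemma~\ref{lem_psi}(ii), and since the words for a given element form a component of $\Gamma$, every fibre $Y(m)$ is non-empty and connected.

\subsection*{The conditions are necessary}

Let $C$ be a finite homotopy base. Condition (a) holds by \cite[Corollary~1]{GMP2}, quoted in the introduction. Attach a $2$-cell to $Y$ along $\Theta(x,\alpha,y)$ for each $\alpha\in C$ and each spanning triple $(x,\iota\alpha,y)$. By \eqref{eq_equiv} these cells form finitely many free $W$-orbits.

A path $u\cdot\alpha\cdot v$ in $\Gamma_E$ with $\alpha\in C$ is either negligible or is sent by $\Theta$ to the boundary of a new cell. By (F1) and Lemma~\ref{lem_theta}(iii), the image of every closed path in $\Gamma_E$ is now null-homotopic. By Lemma~\ref{lem_psi}(ii) every fibre is now simply connected. So $(*)$ holds.

\subsection*{The conditions are sufficient}

Assume (a), (b) and (c). Let $I_{e,f}$ be the ideal of $M\times M$ consisting of the pairs strictly $\gj$-below $(e,f)$.

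\begin{prop}\label{prop_local}
There is a finite set $C_{e,f}$ of closed paths with the following property. Let $\sim$ be a homotopy relation in which the members of $C_{e,f}$ are trivial, as is $u\cdot\alpha\cdot v$ whenever $\alpha$ is closed and $(\bar u,\bar v)\in I_{e,f}$. Then $\hat e\cdot\alpha\cdot\hat f$ is trivial in $\sim$ for every closed path $\alpha$.
\end{prop}

\begin{proof}
We first show that the fundamental groups of the fibres $Y(m)$ are normally generated by finitely many $W$-orbits of closed paths. Let $\Delta^+$ be a complex given by $(*)$. In both $Y$ and $\Delta^+$ the cells outside $\Delta$ are permuted freely, and the fibres are non-empty and connected. So there are equivariant product-preserving maps $\varphi$ from $Y$ to $\Delta^+$ and $\chi$ from $\Delta^+$ to $Y$, sending vertices to vertices and edges to paths, which are the identity on $\Delta$. Choose equivariantly a path $\xi_p$ from each vertex $p$ of $Y$ to $\chi\varphi(p)$, empty for $p\in\Delta$. Consider
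\begin{itemize}
\item the images under $\chi$ of the boundaries of the $2$-cells of $\Delta^+$ outside $\Delta$;
\item the paths $\varepsilon\circ\xi_q\circ\chi\varphi(\varepsilon)^{-1}\circ\xi_p^{-1}$, for edges $\varepsilon$ of $Y$ outside $\Delta$ from $p$ to $q$.
\end{itemize}
These form finitely many orbits. Modulo the second family, every closed path $\lambda$ is conjugate to $\chi\varphi(\lambda)$. This is null-homotopic modulo the first family, because $\varphi(\lambda)$ is null-homotopic in $\Delta^+$. The claim follows.

By Lemma~\ref{lem_psi}(ii) we may take the orbit representatives to be $\Theta(\alpha_1),\ldots,\Theta(\alpha_l)$, for closed paths $\alpha_i$ in $\Gamma_E$. Let $C_{e,f}$ consist of the $\alpha_i$ and the finite sets given by Lemma~\ref{lem_RS} for $e$ and by its dual for $f$.

Let $\gamma=u\cdot\beta\cdot v$ be negligible. We claim that $\hat e\cdot\gamma\cdot\hat f$ is trivial in $\sim$. If $e\bar u\notin R_e$ or $\bar vf\notin L_f$, this holds because $(e\bar u,\bar vf)\in I_{e,f}$. Otherwise, as the triple is not spanning, $e\bar u\bar\beta\in R_e$ or $\bar\beta\bar vf\in L_f$, and Lemma~\ref{lem_RS} applies to $u\cdot\beta$ or to $\beta\cdot v$. Consequently
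\begin{equation}\label{eq_transfer}
\gamma\approx\gamma'\quad\text{implies}\quad\hat e\cdot\gamma\cdot\hat f\sim\hat e\cdot\gamma'\cdot\hat f.
\end{equation}

Now let $\alpha$ be a closed path in $\Gamma_E$. By \eqref{eq_equiv}, $\Theta(\alpha)$ is homotopic to a product of conjugates of paths $\Theta(\hat g\cdot\alpha_i\cdot\hat k)^{\pm1}$ with $g\in H_e$ and $k\in H_f$. Applying $\Psi$ and Lemma~\ref{lem_psi}(i), we see that $\hat e\cdot\alpha\cdot\hat f$ is $\approx$-equivalent to a product of conjugates of paths $\hat e\hat g\cdot\alpha_i^{\pm1}\cdot\hat k\hat f$. By \eqref{eq_transfer} and (F2), $\hat e\cdot\alpha\cdot\hat f$ is trivial in $\sim$.

Finally let $\alpha$ be any closed path, and put $\alpha'=\hat e\cdot\alpha\cdot\hat f$. If $e\bar\alpha f\in R_e\cup L_f$, then $\alpha'$ is trivial by Lemma~\ref{lem_RS}. Otherwise $\alpha'$ lies in $\Gamma_E$. Then $\hat e\cdot\alpha'\cdot\hat f$ is trivial by the previous paragraph, and so is $\alpha'$ by (F2).
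\end{proof}

Let $C$ be the union of the sets $C_{e,f}$ over the finitely many pairs of idempotents, and suppose that $C$ is not a homotopy base. For an ideal $I$ of $M\times M$, possibly empty, let $\sim^I$ be the homotopy relation generated by $C$ and all the paths $u\cdot\alpha\cdot v$ with $\alpha$ closed and $(\bar u,\bar v)\in I$. There are only finitely many ideals, so we may choose $I$ maximal such that some closed path is non-trivial in $\sim^I$. Clearly $I\neq M\times M$.

Let $J_1\times J_2$ be a minimal $\gj$-class of $M\times M$ outside $I$. Then $I\cup(J_1\times J_2)$ is an ideal. By the maximality of $I$ and (F1), every closed path is $\sim^I$-equivalent to a product of conjugates of paths
\begin{equation}\label{eq_nak}
u\cdot\alpha\cdot v\qquad(\alpha\text{ closed},\ \bar u\in J_1,\ \bar v\in J_2).
\end{equation}
We show that all these paths are trivial in $\sim^I$, which is a contradiction.

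Suppose that $J_1$ or $J_2$ contains no idempotent. Decompose $\alpha$ itself into paths $u'\cdot\alpha'\cdot v'$ of the form \eqref{eq_nak}. Each pair $(\bar u\bar u',\bar v'\bar v)$ is strictly below $J_1\times J_2$ and so lies in $I$. Hence $u\cdot\alpha\cdot v$ is trivial.

Otherwise choose idempotents $e\in J_1$ and $f\in J_2$. Then $I_{e,f}\subseteq I$, so Proposition~\ref{prop_local} applies to $\sim^I$. Write $\bar u=ses'$ and $\bar v=t'ft$. By (F2), the path \eqref{eq_nak} is equivalent to a conjugate of $\hat s\hat e\cdot(\widehat{s'}\cdot\alpha\cdot\widehat{t'})\cdot\hat f\hat t$, which is trivial.

Thus $C$ is a finite homotopy base, and Theorem~\ref{thm_criterion} is proved.

\section{Proof of Theorem~\ref{thm_examples}}\label{sec_examples}

Write $T=T_n$ and $M=M_n$. The multiplication of $T$ is associative. Indeed, in either bracketing, a product of three elements differs from $z$ exactly when the factors all lie in one $D_i$, or when one factor is some $h_i$, those before it lie in $D_{i-1}$ and those after it lie in $D_i$. In these cases the two bracketings agree.

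The $\gh$-classes of $T$ are singletons, and $t\in tT\cap Tt$ for every $t\in T$. Hence $(t,g)M=tT\times G$ and $M(t,g)=Tt\times G$. So the $\gh$-classes of $M$ are $\{1\}$ and the sets $\{t\}\times G$. The right multiplications preserving $\{t\}\times G$ induce precisely the right translations of $G$. This proves (i). By \cite{Ruskuc00}, $M$ is finitely presented.

\subsection*{Reduction to the finite monoid $T^1$}

For an idempotent $e$ of $M$, let $e_0$ be its image in $T^1$. Then $eM\setminus R_e=X_0\times G$, where $X_0=e_0T^1\setminus R_{e_0}\subseteq T$. Dually $Mf\setminus L_f=X_0'\times G$. Thus $E_{e,f}=E_{e_0,f_0}\times G$.

\begin{lem}\label{lem_reduce}
For $(t,g)\in E_{e,f}$, the fundamental groupoids of the complex $\Delta_{e,f}(t,g)$ of $M$ and of the finite complex $\Delta_{e_0,f_0}(t)$ of $T^1$ are equivalent.
\end{lem}

\begin{proof}
Put $X=X_0\times G$, $X'=X_0'\times G$ and $M'=T^1\times G$, so that $M\subseteq M'$. We first show that the inclusion of $\B(X,M,X')$ in $\B(X,M',X')$ induces an isomorphism of fundamental groupoids.

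Given an edge $(x,s,y)$ with $s\in M'$, choose $u,v\in T\times G$ with $xu=x$ and $vy=y$. In $\B(X,M,X')$ we have
\[
(x,u,sy)\circ(x,sv,y)\simeq(x,usv,y)\simeq(x,us,y)\circ(xs,v,y),
\]
and so
\[
(x,u,sy)^{-1}\circ(x,us,y)\simeq(x,sv,y)\circ(xs,v,y)^{-1}.
\]
The left side does not involve $v$ and the right side does not involve $u$. So this homotopy class $\Phi(x,s,y)$ is independent of both choices. Using the left expression for the first factor and the right expression for the second,
\begin{align*}
\Phi(x,s,s'y)\circ\Phi(xs,s',y)&=[(x,u,ss'y)^{-1}\circ(x,uss'v,y)\circ(xss',v,y)^{-1}]\\
&=[(x,ss'v,y)\circ(xss',v,y)^{-1}]=\Phi(x,ss',y).
\end{align*}
Thus $\Phi$ respects \eqref{eq_bar}. Also $\Phi(x,s,y)$ is the class of $(x,s,y)$ in $\B(X,M',X')$, and already in $\B(X,M,X')$ if $s\in M$. So $\Phi$ is inverse to the inclusion.

Now $\B(X,M',X')(t,g)$ and $\Delta_{e_0,f_0}(t)$ are the $2$-skeleta of the nerves of categories, whose morphisms are the edges. The projection forgetting $G$ is surjective on objects. It is also full and faithful, since the $G$-coordinates of an edge are determined by its endpoints, and all choices of endpoints occur. It is therefore an equivalence.
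\end{proof}

\begin{lem}\label{lem_T}
If $n\geq2$, the complex $\Delta_{1,1}(t)$ of $T^1$ is simply connected for every $t\in T$. If $n=1$, then $\Delta_{1,1}(h_1)$ is not simply connected.
\end{lem}

\begin{proof}
The vertices of $\Delta_{1,1}(t)$ are the pairs $(x,y)\in T\times T$ with $xy=t$. Let $n\geq2$. If $t\in D_i$ with $i<n$ then $x=t$, and if $t\in D_n$ then $y=t$. If $t=h_i$ with $i\geq2$ then $d_{i-1}x=x$, and if $t=h_1$ then $yd_1=y$. In each case Lemma~\ref{lem_cone} applies.

Let $t=z$. For a vertex $(x,y)$ choose $u,v\in T$ with $ux=x$ and $yv=y$. Let $c(x,y)=(x,y,v)\circ(z,z,v)^{-1}$, which is a path from $(x,y)$ to $(z,z)$. Since
\[
(u,x,y)\circ(x,y,v)\simeq(u,z,v)\simeq(u,z,z)\circ(z,z,v),
\]
the homotopy class of $c(x,y)$ does not depend on $v$. For an edge $(x,s,y)$ we may therefore use the same $v$ for $y$ and for $sy$. Then \eqref{eq_bar} gives $(x,s,y)\circ c(xs,y)\simeq c(x,sy)$. So $\Delta_{1,1}(z)$ is simply connected.

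Let $n=1$. The vertices of $\Delta_{1,1}(h_1)$ are $(d,h_1)$ for $d\in D_0$ and $(h_1,d')$ for $d'\in D_1$. The four edges $(d,h_1,d')$ form a circle. All other edges are loops, because $D_0$ is a left zero semigroup and $D_1$ is a right zero semigroup. Collapsing these loops respects \eqref{eq_bar} and retracts the complex onto the circle.
\end{proof}

\subsection*{Proof of (ii)}

Let $n=1$ and $e=f=1$. The group $H_e\times H_f$ is trivial. By Lemmas~\ref{lem_reduce} and~\ref{lem_T}, none of the infinitely many complexes $\Delta_{1,1}(h_1,g)$ is simply connected. So (b) fails and $M$ does not have FDT. This argument applies to any infinite finitely presented $G$. If $G$ is not finitely presented then neither is $M$, by \cite{Ruskuc00}. Thus $M_1$ fails to have FDT for every infinite group $G$.

Let $n\geq2$. Condition (a) holds because $G$ has FDT. For $e=f=1$ every complex $\Delta_{1,1}(m)$ is simply connected, by the same two lemmas. For any other pair, $H_e\times H_f$ is transitive on each set $\{t\}\times G$ in $E_{e,f}$, so there are only finitely many orbits and (b) holds. The stabiliser $P_{e,f}(m)$ is trivial or isomorphic to $G$, and so is finitely presented. By Lemma~\ref{lem_reduce}, $\Delta_{e,f}(m)$ has finitely many components, each with finitely generated fundamental group. The stabilisers of the components have finite index, so the groups $\Pi_i$ are finitely generated. Now Lemma~\ref{lem_borel}(ii) gives (c), and $M$ has FDT by Theorem~\ref{thm_criterion}.

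\subsection*{Proof of (iii)}

We use the usual resolution for an algebra with a square-zero ideal; compare \cite{Cibils}. Put $\Lambda=\Z G$, so that $\Z M=\Z 1\oplus(\Z T\otimes\Lambda)$. The elements
\[
z,\qquad \varepsilon_i=d_i-z\quad(0\leq i\leq n),\qquad \varepsilon_*=1-z-\varepsilon_0-\cdots-\varepsilon_n
\]
are orthogonal idempotents with sum $1$. Put
\[
v_0=d_0'-d_0,\qquad v_i=h_i-z\quad(1\leq i\leq n),\qquad v_{n+1}=d_n'-d_n.
\]
Then $z$, $\varepsilon_0,\ldots,\varepsilon_n$ and $v_0,\ldots,v_{n+1}$ form a basis of $\Z T$. The multiplication of $T$ gives
\[
v_0=\varepsilon_*v_0\varepsilon_0,\qquad v_i=\varepsilon_{i-1}v_i\varepsilon_i,\qquad v_{n+1}=\varepsilon_nv_{n+1}\varepsilon_*,
\]
and all products $v_jv_{j'}$ are zero. Hence $\Z M=S\oplus V$, where
\[
S=\Z\varepsilon_*\times\Lambda z\times\prod_{i=0}^n\Lambda\varepsilon_i,\qquad V=\bigoplus_{j=0}^{n+1}\Lambda v_j.
\]
Here $S$ is a subring, and $V$ is an ideal with $V^2=0$ that is projective as a left and as a right $S$-module. We regard the $v_j$ as the arrows of a directed cycle on the $n+2$ vertices $*,0,\ldots,n$.

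The normalised bar resolution of $\Z M$ relative to $S$ has terms
\[
K_l=\Z M\otimes_SV^{\otimes l}\otimes_S\Z M\qquad(l\geq0),
\]
where the tensor powers are over $S$. It is an exact sequence of bimodules that splits as a sequence of left modules. Since $V^2=0$, its differential has just two terms, which multiply the first or the last factor $V$ into the adjacent copy of $\Z M$.

For $l\geq1$, the $S$-bimodule $V^{\otimes l}$ has one summand for each directed path of length $l$ in the cycle. If $l\leq n+1$, such a path visits $*$ at most once, and there are three possibilities.
\begin{itemize}
\item The path avoids $*$. The summand is the $\Lambda$-bimodule $\Lambda$.
\item The vertex $*$ is an endpoint. The summand is $\Lambda$, with $\Z$ acting on one side and $\Lambda$ on the other.
\item The vertex $*$ is interior. The summand is the $\Lambda$-bimodule $\Lambda\otimes_\Z\Lambda$.
\end{itemize}
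The last two are finitely generated projective $S$-bimodules. The first is induced from the trivial module of the diagonal subgroup of $G\times G$, and so is of type $\FP_\infty$. For the same reason $V^{\otimes0}=S$ is of type $\FP_\infty$.

The functor $\Z M\otimes_S-\otimes_S\Z M$ is exact and preserves finitely generated projective bimodules. Therefore $K_0,\ldots,K_{n+1}$ are of type $\FP_\infty$. A quotient of a module of type $\FP_d$ by a submodule of type $\FP_{d-1}$ is of type $\FP_d$ \cite[Proposition~1.4]{Bieri}. Applying this along the resolution, starting from the finitely generated image of $K_{n+1}$, shows that $M$ is of type bi-$\FP_{n+1}$.

Let $U$ be $\Z$, with $1$ acting as the identity and $T\times G$ acting as zero on either side. Then $U\otimes_{\Z M}K_\bullet$ is a projective resolution of the right module $U$. Its differentials vanish on tensoring with the left module $U$, so
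\[
\operatorname{Tor}^{\Z M}_{n+2}(U,U)\cong\varepsilon_*V^{\otimes(n+2)}\varepsilon_*\cong\Z G.
\]
This abelian group is not finitely generated. On the other hand, any projective bimodule resolution $F_\bullet$ of $\Z M$ splits on each side, so $U\otimes_{\Z M}F_\bullet\otimes_{\Z M}U$ computes the same groups. If $F_{n+2}$ were finitely generated, this Tor group would be too. Hence $M$ is not of type bi-$\FP_{n+2}$, and by \cite{Kob05} it has no finite complete rewriting system. This completes the proof of Theorem~\ref{thm_examples}.

\section{Applications}\label{sec_applications}

\subsection*{Monoids with three $\gh$-classes}

Let $M$ be a non-regular monoid with exactly three $\gh$-classes. These must be the group of units $G$, the minimal ideal $K$, which is a group, and a non-regular class $X$. Fix $h\in X$. Then $X^2\subseteq K$ and $X=Gh=hG$. The Sch\"utzenberger group of $X$ is $G/N$, where $N=\{g\in G:gh=h\}$. The group
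\[
P=\{(g,k)\in G\times G:gh=hk\}
\]
is a fibre product of two epimorphisms from $G$ to $G/N$.

\begin{thm}\label{thm_three}
The monoid $M$ has finite derivation type if and only if $G$ and $K$ have finite derivation type and $P$ is finitely presented.
\end{thm}

\begin{proof}
The complex $\Delta_{1,1}(h)$ is empty and $P_{1,1}(h)=P$. So necessity follows from Theorem~\ref{thm_criterion} and Lemma~\ref{lem_borel}(i).

Conversely, assume the three conditions. The second projection $P\to G$ is onto and has kernel $N\times1$. As $P$ is finitely generated and $G$ is finitely presented, $N$ is the normal closure in $G$ of a finite set. So $G/N$ is finitely presented, and hence so is $M$ by \cite{Ruskuc00}. Next consider
\[
P_2=\{(g_0,g_1,g_2)\in G^3:g_0h=hg_1,\ g_1h=hg_2\}.
\]
It maps onto $P$ with kernel $N\times1\times1$, and it maps onto its first coordinate $G$. So this kernel is the normal closure in $P_2$ of a finite set, and $P_2$ is finitely generated.

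Let $z$ be the identity of $K$. The set $E_{e,f}$ is empty if $e=z$ or $f=z$, so only $e=f=1$ needs checking. The set $X$ is a single orbit, on which (c) holds by Lemma~\ref{lem_borel}(i).

Let $m\in K$. An edge with one endpoint in $X\times X$ has the form $(x,g,y)$ with $x,y\in X$ and $g\in G$, and so has both endpoints there. Thus $\Delta_{1,1}(m)$ is the disjoint union of the subcomplex $\Omega(m)$ spanned by the vertices in $X\times X$ and the subcomplex $\Delta'(m)$ spanned by the others.

By Lemma~\ref{lem_cone}, applied with $z$, the complexes $\B(K,M,X\cup K)(m)$ and $\B(X\cup K,M,K)(m)$ are simply connected, and so is their intersection $\B(K,M,K)(m)$. Their union $\Delta''(m)$ is therefore simply connected, and it contains all the vertices of $\Delta'(m)$. The remaining edges of $\Delta'(m)$ are the $(x,s,y)$ with $x,y\in X$ and $s\notin G$. For these we have
\begin{align*}
(x,s,y)&\simeq(x,s,zy)\circ(xs,z,y)&&\text{if }s\in K,\\
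(x,s,y)&\simeq(x,g,hy)\circ(xg,h,y)&&\text{if }s=gh\in X.
\end{align*}
All the edges on the right lie in $\Delta''(m)$, except for $(xg,h,y)$. The edges $(x,h,y)$ with $x,y\in X$ form one $(G\times G)$-orbit. So $\Delta'(m)$ is simply connected unless $m\in Gh^3G$, and in that case it becomes simply connected after one free $P_{1,1}(m)$-orbit of $2$-cells is attached.

Finally, $\Omega(m)$ is empty unless $m\in Gh^2G$. This proves (b). For $m=h^2$ the stabiliser is transitive on the vertices of $\Omega(m)$. This complex is the $2$-skeleton of the nerve of a groupoid, so every path in it is homotopic to a unique edge. It follows that the group $\Pi_i$ at the vertex $(h,h)$ is $P_2$, which is finitely generated. Now (c) follows from Lemma~\ref{lem_borel}(iii), and Theorem~\ref{thm_criterion} applies.
\end{proof}

\subsection*{Free groups of units}

Let $N$ be a normal subgroup of a group $G$. Let $M(G,N)$ be the monoid $G\sqcup G/N\sqcup\{0\}$, in which $G$ acts on $G/N$ by multiplication on both sides and any two non-units have product $0$.

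\begin{cor}
Let $F$ be a free group of finite rank. Then $M(F,N)$ has finite derivation type if and only if $N$ is trivial or has finite index in $F$.
\end{cor}

\begin{proof}
Here $P=\{(g,k)\in F\times F:gN=kN\}$. If $N$ is trivial then $P\cong F$, and if $N$ has finite index then $P$ has finite index in $F\times F$. In all other cases $P$ is not finitely presented, by a theorem of Grunewald \cite{Grunewald}. Now apply Theorem~\ref{thm_three}.
\end{proof}

The monoid of \cite{GMP} is the case in which $F$ has rank two and $N$ is its commutator subgroup.

\end{document}
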